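# Maximum Coverage in Logarithmic Space via Hierarchical Filtering

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximum coverage problem when the input is read-only and the working memory is small. The best approximation ratio achievable in polynomial time is $1-1/e$, unless $\mathsf P=\mathsf{NP}$. Known parallel algorithms approach this ratio and can be simulated in polylogarithmic space. To our knowledge, however, no constant ratio was known in *logarithmic* space. We show that logarithmic space suffices for essentially the optimal ratio.

Our main tool is a hierarchy of filters that runs $T$ rounds of a multiplicative weights process in $O(T+\log N)$ space, where $N$ is the input length. Direct simulation takes $O(T\log N)$ space. For any fixed $\varepsilon>0$, we obtain:

- A deterministic $(1-1/e-\varepsilon)$-approximation for maximum coverage in $O(\log N)$ space, even with element weights, set costs and a budget.
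- A deterministic $(1+\varepsilon)(1+\ln n)$-approximation for weighted set cover on $n$ elements in $O(\log N\log n)$ space.

## 1 Introduction

Maximum coverage is one of the basic problems of approximation algorithms. We are given a universe $U$ of $n$ elements, a family $\mathcal S$ of subsets of $U$, and an integer $k$. The goal is to choose $k$ sets whose union is as large as possible. In the *budgeted* version, elements have weights, sets have costs, and we maximize the covered weight subject to a budget on the cost.

In this paper, we ask how much memory it takes to approximate this problem. The input has length $N$ and is read-only, the output is write-only, and only the work tape is charged. Approximation in this model was studied by Tantau [Tan07] and by Biswas, Raman and Saurabh [BiRS21].

With unrestricted memory the problem is well understood. The greedy algorithm achieves ratio $1-1/e$ [NWF78], a variant of it handles budgets [KMN99], and any better constant is NP-hard [Fei98]. Greedy, however, has to remember its earlier choices.

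Small-space algorithms can be obtained from parallel ones, starting with the set cover algorithm of Berger, Rompel and Shor [BeRS94] and its relatives for maximum coverage [CKT10, BPT11]. A $(1-1/e-\varepsilon)$-approximation is now known in $O(\log N)$ adaptive rounds [BaRS19, EN19, CQ19]. The fractional algorithm of Chekuri and Quanrud [CQ19] is deterministic for coverage functions. Simulating these rounds one on top of another takes about $\log^2N$ space and does not give polynomial time.

For dominating set, a special case of set cover, [BiRS21] record that [BeRS94] gives a logarithmic ratio in $O(\log^4N)$ space. They give algorithms using $O(\log^2N)$ or $O(\log N)$ space for special classes of graphs.

This leaves open whether maximum coverage has a constant approximation in logarithmic space. Our main result settles the question.

> **Theorem 1.1.** For any fixed $\varepsilon>0$, there is a deterministic algorithm that computes a $(1-1/e-\varepsilon)$-approximate solution to budgeted maximum coverage in $O(\log N)$ space, and hence in polynomial time. Weights, costs and the budget may be arbitrary nonnegative integers written in binary.

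Applying the algorithm repeatedly gives the following. Its ratio is optimal for polynomial time up to the factor $1+\varepsilon$ and lower-order terms [DS14], although the algorithm itself takes quasi-polynomial time.

> **Theorem 1.2.** For any fixed $\varepsilon>0$, there is a deterministic algorithm that computes a $(1+\varepsilon)(1+\ln n)$-approximate minimum cost set cover on $n\ge2$ elements in $O(\log N\log n)$ space.

| Problem | Ratio | Space | Note |
|---|---|---|---|
| Maximum coverage | $1-1/e-\varepsilon$ | $O(\log^2N)$ | Simulating and rounding [CQ19]. |
| Budgeted maximum coverage | $1-1/e-\varepsilon$ | $O(\log N)$ | **Theorem 1.1.** |
| Set cover | $O(\log n)$ | $O(\log^3N)$ | Iterating the first row. |
| Weighted set cover | $(1+\varepsilon)(1+\ln n)$ | $O(\log^2N)$ | **Theorem 1.2.** |

*Table 1: Our bounds and the best bounds that we can derive from earlier work.*

### 1.1 Overview of Techniques

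We first solve the linear relaxation of the problem by a process with $T=O(\log N)$ rounds, in the style of parallel algorithms for positive linear programs [LN93]. Each set has a *weight*, which grows if the set contains many elements that are not yet covered. Each element has a *discount*, which shrinks if the element is covered too heavily. The process needs only one signal per element per round, and the signals only have to be correct in aggregate.

**Running the process in small space.** Consider computing the signals recursively. Moving from an element to one of its sets, and then to another element, normally costs $\Theta(\log N)$ bits, because we must remember the way back. We can afford only $O(1)$ bits per round.

We represent the current weights by many small *tokens*, hash the tokens into bins, and pass them through nested filters
$$C_J\supseteq C_{J-1}\supseteq\dots\supseteq C_0 .$$
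Layer $j$ knows the state of the process as of about $2^j$ rounds ago. This suffices to leave only $2^{O(2^j)}$ tokens of $C_j$ in a typical bin. A token can therefore be remembered by its rank among the survivors in its bin, using $O(2^j)$ bits. Every recursive call that this rank pays for goes $\Omega(2^j)$ rounds into the past, so the whole stack has $O(T)$ bits.

**Avoiding randomness.** A hash function cannot normally be reused once the state depends on it. We include the hash function in the name of each bin, and define the true signal of an element as the *average over all its bins*. The true process is then a fixed object, and pairwise independence applies to it in every round. Individual tokens only estimate this process. The main technical step is to show that their errors do not accumulate.

**Related techniques.** Reading $2^{O(L)}$ neighbors only for information that is $L$ rounds old is the principle behind Ghaffari's local computation algorithm for maximal independent set [Gha22]; see also [KMNT20]. Mitrović, Ramachandran, Rubinfeld and Singhal [MRRS26] apply it to set cover, with error probabilities that decrease with the delay. These algorithms are randomized and are designed to save queries. Nested filters whose larger layers are more out of date are used for dynamic matching by Behnezhad and Khanna [BK22]. Walking reversibly on an expander with one shared register is due to Reingold [Rei08].

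### 1.2 Organization

Section 2 collects notation and standard tools. Section 3 defines and analyzes the process, and Section 4 runs it in logarithmic space. Section 5 rounds the result and proves both theorems.

## 2 Preliminaries

**Notation.** We write $c(S)$ for the cost of a set, $B$ for the budget and $\mathrm{OPT}$ for the optimal value. For a vector $w\in\mathbb R_{\ge0}^{\mathcal S}$, let
$$c(w)=\sum_S c(S)w(S),\qquad \mathrm{cov}(w)=\sum_{u\in U}\min\Big\{1,\sum_{S\ni u}w(S)\Big\}.$$
Logarithms written $\log$ have base two. Constants in space bounds may depend on $\varepsilon$ or $\delta$. Constants in error terms such as $O(\delta)$ are absolute.

**Space-bounded computation.** Iterated addition, multiplication and division of binary integers are in logspace [HAB02]. A composition of $r$ logspace maps, whose intermediate outputs have length $N^{O(1)}$, can be evaluated in $O(r\log N)$ space. In particular, a logspace algorithm can try polynomially many guesses and output the best feasible result.

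**Tools.** We use standard hash families and expanders.

**Proposition 2.1** (see [Vad12, Section 3.5]). For every constant $r$ and all $D,\ell\ge 1$, there is an $r$-wise independent family of functions $[D]\to\{0,1\}^\ell$ whose members can be described and evaluated in $O(\log D+\ell)$ bits of space.

**Proposition 2.2.** For every $D$, there is a 32-regular multigraph on $[D]$ whose normalized adjacency matrix has all nontrivial eigenvalues in $[0,0.98]$. Given a vertex and a port, the other endpoint and the return port can be computed in $O(\log D)$ space.

Appendix A derives Proposition 2.2 from the Gabber–Galil expander. Let $Wf(x)$ be the average of a function $f$ over the endpoints of all walks of length $\ell$ from $x$, and let $\bar f$ be the mean of $f$. Then
$$\sum_x\big(Wf(x)-\bar f\big)^2\le 0.98^{2\ell}\sum_x\big(f(x)-1\big)^2. \tag{1}$$
A walk can be undone if we store its return ports, which takes $O(\ell)$ bits.

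## 3 The Discounted Weights Process

Throughout Sections 3 and 4, $\delta\le 1/64$ is a sufficiently small constant power of two.

**Definition 3.1.** An instance with unit weights is *scaled with target* $V\ge1$ if:

1. $|U|,|\mathcal S|\le N$, and all costs and the budget are integers in $[1,N]$;
2. some collection of cost at most $B$ covers exactly $V$ elements;
3. $V/\delta\le B\le 2V/\delta$.

Let $T=\delta^{-6}\lceil\log(2N^3)\rceil$. The process starts with weights $w_0(S)=N^{-2}$ and discounts $p_0(u)=1$. In round $t=0,\dots,T-1$, it receives a *control bit* $\beta_t\in\{0,1\}$ and a *signal* $o_t(u)\in[0,1]$ for every element. It computes
$$\pi_t(S)=\sum_{u\in S}p_t(u)\big(o_t(u)+\delta^2\big),\qquad f_t(S)=\min\{1,\pi_t(S)/c(S)\},$$
and updates
$$p_{t+1}(u)=\min\big\{1,\;p_t(u)(1+\delta o_t(u))\big\}\cdot\big(1-\delta^2(1-o_t(u))\big), \tag{2}$$
$$w_{t+1}(S)=w_t(S)\big(1+\delta^3(f_t(S)-\beta_t)\big). \tag{3}$$
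For $t<0$, we set $w_t=w_0$ and $p_t=p_0$. In one round, each of $\log w_t(S)$ and $\log p_t(u)$ changes by at most $2\delta$.

The *discounted load* of $u$ is
$$q_t(u)=p_t(u)\sum_{S\ni u}w_t(S).$$
Ideally, $o_t(u)$ would be $1$ if $q_t(u)<1$ and $0$ if $q_t(u)>1$. We need much less.

**Definition 3.2.** The signals of round $t$ are *accurate* if
$$\sum_u\big(o_t(u)q_t(u)+1-o_t(u)\big)\le\sum_u\min\{1,q_t(u)\}+\delta^2\sum_u q_t(u).$$

**Lemma 3.3.** Consider a scaled instance with target $V$. Suppose that all signals are accurate, and that $\beta_t=1$ exactly when $c(w_t)>B$. Then $c(w_t)\le(1+\delta^3)B$ for all $t\le T$, and $\mathrm{cov}(w_t)\ge(1-O(\delta))V$ for some $t<T$.

*Proof.* The cost starts at no more than $1$. It grows by a factor of at most $1+\delta^3$ per round, and it does not grow when it exceeds $B$. This proves the first assertion.

Write $\mathrm{avg}$ for the average over $0\le t<T$, and put
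$$D=\mathrm{avg}\sum_u(1-o_t),\qquad E=\mathrm{avg}\sum_u o_tq_t,\qquad H=\mathrm{avg}\sum_u q_t,\qquad \bar\beta=\mathrm{avg}\,\beta_t .$$
We derive four inequalities.

*Total load.* By (2) and (3), $q_{t+1}(u)\le q_t(u)\,(1-\delta^2/2+3\delta o_t(u))$. Summing over $u$ and $t$, and using $\sum_uq_0(u)\le1$, gives
$$H\le 6E/\delta+1. \tag{4}$$

*Discounts.* Fix $u$ and let $d_t=-\ln p_t(u)\ge0$. By (2),
$$d_{t+1}\le d_t-\tfrac\delta2\min\{d_t,o_t\}+2\delta^2(1-o_t).$$
Since $d_0=0$, it follows that $\sum_t\min\{d_t,o_t\}\le4\delta\sum_t(1-o_t)$. Also $o_t(1-p_t)\le\min\{d_t,o_t\}$. Hence
$$\mathrm{avg}\sum_u(1-p_to_t)\le(1+4\delta)D. \tag{5}$$

*Total cost.* By (3) and the choice of $\beta_t$,
$$c(w_{t+1})-c(w_t)\le\delta^3\Big(\sum_u(o_t+\delta^2)q_t-\beta_tB\Big).$$
Summing over $t$ gives
$$\bar\beta B\le E+\delta^2H+\delta^3. \tag{6}$$

*Individual sets.* Every set satisfies $w_T(S)/w_0(S)\le2N^3$. Applying $\ln(1+z)\ge z-z^2$ to (3), we get
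$$\mathrm{avg}\,f_t(S)\le\bar\beta+2\delta^3. \tag{7}$$

Now take the collection from Definition 3.1, and assign each covered element to one of its sets in the collection. Let $A_S$ be the elements assigned to $S$. Then
$$\sum_{u\in A_S}p_t(u)o_t(u)\le\min\{\pi_t(S),|A_S|\}\le\big(c(S)+|A_S|\big)f_t(S).$$
Sum this over the collection and average over $t$. By (5) and (7),
$$V\le(1+4\delta)D+(B+V)(\bar\beta+2\delta^3).$$
By (4), (6) and $V/\delta\le B\le2V/\delta$, the right side is at most $(1+O(\delta))(D+E)+O(\delta^2)V$. Finally, accuracy, $p_t\le1$ and (4) give
$$(1-6\delta)(D+E)\le\mathrm{avg}\,\mathrm{cov}(w_t)+\delta^2 .$$
Thus the average of $\mathrm{cov}(w_t)$ is at least $(1-O(\delta))V$. ∎

## 4 Running the Process in Logarithmic Space

In this section we prove the following.

> **Theorem 4.1.** Given a scaled instance with target $V$, one can compute in $O(\log N)$ space a vector $\xi\ge0$ with $c(\xi)\le B$ and $\mathrm{cov}(\xi)\ge(1-O(\delta))V$. Its entries are dyadic rationals with $O(\log N)$ bits.

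For every string $\beta\in\{0,1\}^T$, we will define signals such that $o_t$ depends only on $\beta_0,\dots,\beta_{t-1}$ and the following two lemmas hold.

**Lemma 4.2.** The signals of every round are accurate.

**Lemma 4.3.** Given $\beta$, $t$ and $u$, the signal $o_t(u)$ can be computed exactly in $O(\log N)$ space.

We first derive the theorem from these lemmas.

*Proof of Theorem 4.1.* Try all $2^T=N^{O(1)}$ strings $\beta$ and all $t<T$. Since $w_t$ depends only on the earlier control bits, one of these strings satisfies the hypothesis of Lemma 3.3.

Given the signals, we can run (2) for any single element with $O(\log N)$ bits of precision. Using this as a subroutine, we can run (3) for any single set. This gives a dyadic vector $\xi$ with $(1-3\delta)w_t\le\xi\le(1-\delta)w_t$. Among the resulting vectors of cost at most $B$, we output one with the largest coverage. ∎

### 4.1 Tickets, Tokens and Bins

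Fix $\beta$. Let $K\ge\delta^{-8}$ be a constant power of two, sufficiently large in terms of $\delta$. Let $J$ be the least integer with $2^J>T$. Let $A$ be the least power of two with
$$A\ge N^2\,2^T K^{2^{J+1}}.$$
Note that $A=N^{O(1)}$.

**Tickets.** Every set and every element has *tickets* numbered $1,\dots,2^{T+2}A$. Let $\lambda$ be the value of a ticket's owner at time $t$, meaning $w_t(S)$ or $p_t(u)$. Ticket $a$ is *active* if $A\lambda<a\le2A\lambda$. Its *offset* is $|\log(a/(A\lambda))|$.

We always have $\lambda\le2^T$ and $A\lambda\ge K^{2^{J+1}}$. An owner has $A\lambda\pm1$ active tickets, and at most $2^rA\lambda$ tickets of offset at most $r$.

A ticket *looks active* under an estimate $\hat\lambda$ if $A\hat\lambda<a\le2A\hat\lambda$. For a tolerance $\theta$, define the *inner* and *outer* ranges
$$(e^{\theta}A\lambda,\;2e^{-\theta}A\lambda]\qquad\text{and}\qquad(e^{-\theta}A\lambda,\;2e^{\theta}A\lambda].$$
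The following is immediate.

**Observation 4.4.** Let $1/(A\lambda)\le\theta\le1/64$. Each range contains $(1\pm5\theta)A\lambda$ tickets. If $|\ln(\hat\lambda/\lambda)|\le\theta$, then every inner ticket looks active, and every ticket that looks active is an outer ticket.

**Tokens.** Consider quadruples $(S,a,u,a')$, where $u\in S$, $a$ is a ticket of $S$, and $a'$ is a ticket of $u$. Let $\mathcal H$ be a pairwise independent family mapping these quadruples to strings of $2\log A$ bits. A *token* is a tuple $x=(S,a,u,a',h)$ with $h\in\mathcal H$. Its *label* is $h(S,a,u,a')$.

A token is active if both of its tickets are active. Its offset is the larger of their offsets. Let $Y_t(r)$ be the set of tokens with offset at most $r$ at time $t$. Active tokens lie in $Y_t(1)$.

**Bins and groups.** We partition the tokens in two ways, and order each part lexicographically.

- A *bin* of $u$ is specified by $h$ and a string of $\log(A^2/K)$ bits. It consists of the tokens with this $u$ and $h$ whose labels begin with that string. Every element has $M=|\mathcal H|A^2/K$ bins, some of which may be empty.
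- For $j<J$, let $Q_{S,j}$ be the power of two for which $G_{S,j}=Ac(S)/Q_{S,j}$ lies in $[K^{2^{j+1}},2K^{2^{j+1}})$. A *layer-$j$ group* of $(S,a)$ is specified by $h$ and a string of $\log Q_{S,j}$ bits. It consists of the tokens with this $S$, $a$ and $h$ whose labels begin with that string.

**Observation 4.5.** Give each token a value in $[0,z]$ that does not depend on its coordinate $h$. Then the total value in a uniformly random bin of $u$ has variance at most $z$ times its mean. The same holds for a uniformly random group of $(S,a)$.

This follows from pairwise independence. It applies, for example, to counting active tokens or members of $Y_t(r)$.

The mean number of members of $Y_t(r)$ in a bin of $u$ is at most $2^{2r}Kq_t(u)$. Therefore
$$|Y_t(r)|\le2^{2r}Z_t,\qquad\text{where}\quad Z_t=KM\sum_uq_t(u). \tag{8}$$

### 4.2 The Formal Algorithm

At each time $t$, every bin $b$ is either *open*, written $P_t(b)=1$, or *closed*, written $P_t(b)=0$. **The signal $o_t(u)$ is the fraction of the bins of $u$ that are open.**

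Suppose that $P_s$ has been defined for all $s<t$. We define sets of tokens $C_{t,J}\supseteq\dots\supseteq C_{t,0}$. Each token in $C_{t,j}$ carries *layer-$j$ estimates* $\hat w,\hat p$ of the values of its set and its element at time $t-2^j+1$.

The top layer is $C_{t,J}=Y_0(2^{J+1})$, with estimates $N^{-2}$ and $1$. The other layers are defined as follows.

> **Algorithm 1: Layer $j<J$ at time $t$.**
>
> Let $L=2^j$, $C'=C_{t,j+1}$ and $I=\{s\ge0:\ t-2L+1\le s\le t-L\}$. Call a bin or a layer-$j$ group *crowded* if it has more than $K^{5L}$ members of $C'$. Let $W$ average over walks of length $140L\log K$ in the expander on the bins of an element.
>
> 1. **Filter.** Let $C_{t,j}$ consist of the tokens of $C'$ whose offset, computed from their layer-$(j+1)$ estimates, is at most $2L$.
>
> 2. **Element step.** Let $x\in C'$ lie in bin $b$. For $s\in I$, set $\hat o_s(x)=0$ if $b$ is crowded, and $\hat o_s(x)=WP_s(b)$ otherwise. Starting from the layer-$(j+1)$ estimate $\hat p$, apply (2) for $s\in I$ in increasing order, with $\hat o_s(x)$ in place of $o_s(u)$. Let $\hat p_s(x)$ be the value just before step $s$.
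>
> 3. **Set step.** Let $x\in C_{t,j}$ lie in group $g$. For $s\in I$, let
> $$\hat F_s(g)=\frac1{G_{S,j}}\sum_{x'}\big(\hat o_s(x')+\delta^2\big),$$
> where the sum is over those $x'\in g\cap C'$ whose element ticket looks active under $\hat p_s(x')$. Set $\hat f_s(x)=1$ if $g$ is crowded, and $\hat f_s(x)=\min\{1,\hat F_s(g)\}$ otherwise. Starting from the layer-$(j+1)$ estimate $\hat w$, apply (3) for $s\in I$ in increasing order, with $\hat f_s(x)$ in place of $f_s(S)$.
>
> The final values of steps 2 and 3 are the layer-$j$ estimates of $x\in C_{t,j}$.

**Precision.** Estimates are stored as the ratios $A\hat w/a$ and $A\hat p/a'$. At every layer, including layer $J$, these ratios are rounded to $O(L)$ significant bits at the start and after each update, where $L=2^j$. Each rounding changes the natural logarithm by at most $\delta^{8L}$. The filter keeps the ratios within $2^{\pm O(L)}$, so each takes $O(L)$ bits.

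**Opening the bins.** A bin is *overfull* at time $t$ if, for some $1\le j\le J$, it has more than $K^{2^j}$ members of $C_{t,j}$. Let $k_t(b)$ be the number of tokens in $b\cap C_{t,0}$ whose tickets both look active under their layer-0 estimates. Bin $b$ is open if it is not overfull and $k_t(b)\le K$.

### 4.3 Basic Properties of the Algorithm

Call the layer-$i$ estimates of a token *correct* if
$$\Big|\ln\frac{\hat p}{p_{t-2^i+1}(u)}\Big|\le\delta^{7\cdot2^i}\qquad\text{and}\qquad\Big|\ln\frac{\hat w}{w_{t-2^i+1}(S)}\Big|\le\delta^{3\cdot2^i}.$$
Let $\mathrm{Bad}_{t,j}$ be the set of tokens that, for some $i\ge j$, belong to $C_{t,i}$ and have incorrect layer-$i$ estimates. This set is empty for $j\ge J$.

**Claim 4.6.** For $0\le j\le J$ and $L=2^j$,
$$Y_t(3L/2)\setminus\mathrm{Bad}_{t,j+1}\ \subseteq\ C_{t,j}\ \subseteq\ Y_t(5L/2)\cup\mathrm{Bad}_{t,j+1}.$$

*Proof.* Take a token outside $\mathrm{Bad}_{t,j+1}$, and a layer $i\ge j$ at which it is tested. The test uses correct values for a time fewer than $2^{i+1}$ rounds before $t$. The tested offset therefore differs from the true offset at time $t$ by at most $2\delta\cdot2^{i+1}+2\delta^3\le2^{i-1}$. The threshold of the test is $2^{i+1}$, and both inclusions follow. ∎

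**Claim 4.7.** Suppose that $|\mathrm{Bad}_{t,0}|\le Z_t$. Then at time $t$, at most $2^{13}Z_t/K^2$ bins are overfull, and at most $Z_t$ bins are closed.

*Proof.* By Claim 4.6 and (8), $|C_{t,j}|\le64^{2^j}Z_t$. So the number of overfull bins is at most
$$\sum_{j\ge1}(64/K)^{2^j}Z_t\le2^{13}Z_t/K^2 .$$
At most $64Z_t/K$ further bins have $k_t(b)>K$. ∎

### 4.4 Accuracy of the Signals

The key to Lemma 4.2 is the following bound. It is relative to the *current* total load, so it does not deteriorate over time.

**Lemma 4.8 (Error Lemma).** For all $t<T$ and $j\le J$, we have $|\mathrm{Bad}_{t,j}|\le K^{-2^j}Z_t$.

We show that this suffices, and prove it in Section 4.5.

*Proof of Lemma 4.2.* Fix $t$ and $u$, and write $o=o_t(u)$ and $q=q_t(u)$. We need to bound the sum over $u$ of
$$\mathrm{err}(u)=oq+1-o-\min\{1,q\}=o(q-1)^++(1-o)(1-q)^+ .$$
Choose a uniformly random bin $b$ of $u$. Let $k=k_t(b)$ and $d=|b\cap\mathrm{Bad}_{t,0}|$. With tolerance $\delta^3$, let $k^-$ count the tokens of $b$ with two inner tickets, and let $k^+$ count those with two outer tickets. By Observation 4.4 and Claim 4.6,
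$$k^--d\le k\le k^++d,\qquad \mathbf E[k^\pm]=(1\pm11\delta^3)Kq .$$
By Observation 4.5, $k^-$ and $k^+$ have variance at most $2Kq$. Let $\omega(u)$ be the probability that $b$ is overfull.

Suppose first that $q\ge1/2$. A bin that is not overfull is open exactly when $k\le K$. Hence
$$\mathrm{err}(u)\le\omega(u)+\mathbf E|k/K-q|\le\omega(u)+\frac{\mathbf E[d]}K+O(\delta^3q)+\sqrt{2q/K}.$$
The last term is $O(\delta^3q)$.

Suppose next that $q<1/2$. Then $\mathbf E[k^+]\le0.6K$. By the inequalities of Chebyshev and Markov,
$$\mathrm{err}(u)\le\omega(u)+\Pr[k^+>0.9K]+\Pr[d>0.1K]\le\omega(u)+O(q/K)+\frac{10\,\mathbf E[d]}K .$$

By Lemma 4.8 and Claim 4.7, both $\sum_u\omega(u)$ and $\sum_u\mathbf E[d]/K$ are $O(1/K)\sum_uq_t(u)$. The total error is thus $O(\delta^3)\sum_uq_t(u)$, which is at most $\delta^2\sum_uq_t(u)$. ∎

### 4.5 Proof of the Error Lemma

We use induction on increasing $t$ and, for each $t$, on decreasing $j$. The case $j=J$ is trivial. Fix $j<J$, use the notation of Algorithm 1, and put
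$$\mathrm{Bad}'=\mathrm{Bad}_{t,j+1},\qquad R=Y_t(5L),\qquad\alpha=\delta^{8L},\qquad\tau=\delta^{4L}.$$
By Claim 4.6,
$$Y_t(3L)\setminus\mathrm{Bad}'\subseteq C'\subseteq R\cup\mathrm{Bad}'. \tag{9}$$
We have $|R|\le2^{10L}Z_t$. Between any $s\in I$ and $t$, each of $p$, $q$ and $Z$ changes by a factor of at most $2^L$.

Call a quantity *negligible* if it is at most $2^{O_\delta(L)}K^{-2L}Z_t$. The hidden constant may depend on $\delta$, **but not on $K$**. By induction, $|\mathrm{Bad}'|$ is negligible, and so is $|\mathrm{Bad}_{s,j+1}|$ for every $s\in I$.

There are two ways to make a new error:

- A token $x\in C'\setminus\mathrm{Bad}'$ *misreads* if $|\hat o_s(x)-o_s(u)|>\alpha$ for some $s\in I$.
- A token $x\in C_{t,j}\setminus\mathrm{Bad}'$ *miscounts* if $|\hat f_s(x)-f_s(S)|>\tau$ for some $s\in I$.

In (2), $\ln p_{s+1}$ is a 1-Lipschitz function of each of $\ln p_s$ and $o_s$. So if $x\in C'\setminus\mathrm{Bad}'$ does not misread, then throughout its element step
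$$|\ln(\hat p/p)|\le\delta^{14L}+(2L+1)\alpha\le\delta^{7L}. \tag{10}$$

**Claim 4.9.** The number of tokens that misread is negligible.

**Claim 4.10.** The number of tokens that miscount is negligible.

These claims complete the induction. Indeed, take $x\in C_{t,j}\setminus\mathrm{Bad}'$ that neither misreads nor miscounts. Its estimate $\hat p$ is correct by (10). By (3), its estimate $\hat w$ satisfies
$$|\ln(\hat w/w)|\le\delta^{6L}+L\tau+(L+1)\alpha\le\delta^{3L}.$$
Thus $|\mathrm{Bad}_{t,j}|$ is negligible. It is therefore at most $K^{-L}Z_t$ when $K$ is large enough in terms of $\delta$.

It remains to prove the claims. Since $|I|\le L$, we may consider a single $s\in I$ in each proof.

#### 4.5.1 Proof of Claim 4.9

Every token that misreads lies in $R$. Let $\nu(u)$ be the mean of $|R\cap b|$ over the bins $b$ of $u$, so that $\sum_uM\nu(u)=|R|$. Call $u$ *heavy* if $\nu(u)>K^{3L}$, and *light* otherwise.

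*Case 1: the token's bin is not crowded.* Then $|WP_s(b)-o_s(u)|>\alpha$. By induction and Claim 4.7, at most $Z_s$ bins are closed at time $s$. Since $0.98^{35}<1/2$, inequality (1) shows that at most $\alpha^{-2}K^{-8L}Z_s$ bins have such a deviation. A bin that is not crowded has at most $K^{5L}$ members of $C'$. The total is negligible.

*Case 2: the bin is crowded and $u$ is light.* By (9), either $|R\cap b|>K^{5L}/2$, or $|\mathrm{Bad}'\cap b|\ge|R\cap b|$. Bins of the second kind contain at most $|\mathrm{Bad}'|$ members of $R$ in total. By Observation 4.5, the bins of $u$ of the first kind contain at most
$$2K^{-5L}\sum_b|R\cap b|^2\le2K^{-5L}M\big(\nu(u)+\nu(u)^2\big)\le4K^{-2L}M\nu(u)$$
members of $R$. The sum over $u$ is at most $4K^{-2L}|R|$, which is negligible.

*Case 3: the bin is crowded and $u$ is heavy.* Here $\hat o_s(x)=0$, so a misreading means that $o_s(u)>\alpha$. We show that heavy elements have few open bins.

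Let $\mu$ be the mean number of tokens active at time $s$ in a bin of $u$. Then
$$\mu\ge Kq_s(u)/2\ge2^{-12L}\nu(u)\ge4K^{2L}.$$
A bin that is open at time $s$ is not overfull, so it has at most $K^{2L}\le\mu/4$ members of $C_{s,j+1}$. By Claim 4.6, it either has at most $\mu/2$ active tokens, or has at least $\mu/4$ members of $\mathrm{Bad}_{s,j+1}$. By Chebyshev's inequality, at most $4M/\mu$ bins of $u$ are of the first kind.

Let $D(u)$ be the number of tokens of $\mathrm{Bad}_{s,j+1}$ with element $u$. We have shown that $M\mu\,o_s(u)\le4M+4D(u)$. There are at most $|R|/(MK^{3L})$ heavy elements. Consequently,
$$\sum_{\substack{u\text{ heavy}\\ o_s(u)>\alpha}}M\nu(u)\ \le\ \frac1\alpha\sum_{u\text{ heavy}}M\nu(u)o_s(u)\ \le\ \frac{2^{12L+2}}\alpha\Big(K^{-3L}|R|+|\mathrm{Bad}_{s,j+1}|\Big).$$
This is negligible, and it bounds the number of tokens in this case. ∎

#### 4.5.2 Proof of Claim 4.10

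Call a token *faulty* if it lies in $\mathrm{Bad}'$ or misreads. Let $d(g)$ be the number of faulty tokens in a group $g$. By Claim 4.9, $\sum_gd(g)$ is negligible.

By Claim 4.6, a token that miscounts lies in $Y_t(5L/2)\subseteq R$. So fix a set ticket $(S,a)$ with offset at most $3L$ at time $t$, and let $g$ be a uniformly random layer-$j$ group of $(S,a)$. Put
$$G=G_{S,j},\qquad\varphi=\pi_s(S)/c(S),\qquad\Phi=\max\{1,\varphi\},\qquad\nu=\mathbf E|R\cap g|.$$
Counting element tickets, and using $\delta^2\le o_s(u)+\delta^2\le2$, gives
$$G\varphi/4\le\nu\le2^{6L}\delta^{-2}G\varphi. \tag{11}$$

We compare $\hat F_s(g)$ with two sums defined from the true process. Use the ranges at time $s$, with tolerance $\delta^{7L}$.

- Let $F^-(g)$ be the sum of $(o_s(u)+\delta^2-\alpha)/G$ over the tokens of $g$ with an inner element ticket.
- Let $F^+(g)$ be the sum of $(o_s(u)+\delta^2+\alpha)/G$ over the tokens of $g$ with an outer element ticket.

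A token of $g$ with an inner element ticket lies in $Y_t(3L)$. By (9), it belongs to $C'$ unless it is faulty. Together with (10) and Observation 4.4, this gives
$$F^-(g)-2d(g)/G\ \le\ \hat F_s(g)\ \le\ F^+(g)+2d(g)/G. \tag{12}$$
By Observations 4.4 and 4.5, each of $F^-$ and $F^+$ has mean $(1\pm\delta^{5L})\varphi$ and variance at most $4\varphi/G$.

Call $g$ *typical* if

1. $|R\cap g|\le2\nu+G$;
2. $d(g)\le\tau G\Phi/16$;
3. both $F^-(g)$ and $F^+(g)$ are within $\tau\Phi/8$ of their means.

By (11), condition 1 implies that $|R\cap g|\le2^{O_\delta(L)}G\Phi$.

*No token in a typical group miscounts.* By (12), $|\hat F_s(g)-\varphi|\le\tau\Phi/2$. If $\varphi\le2$, this is at most $\tau$. If $\varphi>2$, both numbers are at least $1$. In either case $\min\{1,\hat F_s(g)\}$ is within $\tau$ of $f_s(S)$.

We must also consider crowding. If $\varphi\ge1$, then the value $1$ used by a crowded group is exact. If $\varphi<1$, then
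$$|C'\cap g|\le|R\cap g|+d(g)\le2^{O_\delta(L)}G\le K^{5L},$$
so the group is not crowded.

*Few members of $R$ lie in other groups.* We take the three conditions in turn.

If condition 1 fails, then $|R\cap g|\le2(|R\cap g|-\nu)^2/G$. By Observation 4.5, such groups contribute at most $2\nu/G$ to $\mathbf E|R\cap g|$.

If condition 1 holds and condition 2 fails, then $|R\cap g|\le2^{O_\delta(L)}d(g)$. The sum of this over all groups of all set tickets is negligible.

By Chebyshev's inequality, condition 3 fails with probability at most $2^{O_\delta(L)}\varphi/(G\Phi^2)$. So groups that satisfy condition 1 and fail condition 3 contribute at most $2^{O_\delta(L)}\varphi$ to $\mathbf E|R\cap g|$. By (11), this is at most $2^{O_\delta(L)}\nu/G$.

Since $G\ge K^{2L}$, the first and third kinds of groups contain at most a $2^{O_\delta(L)}K^{-2L}$ fraction of $R$. This is negligible, which proves the claim and Lemma 4.8. ∎

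### 4.6 Space Complexity of the Algorithm

*Proof of Lemma 4.3.* It suffices to compute $P_t(b)$, because an outer loop can then count the open bins of $u$.

The machine has a stack and the following global storage, each part of size $O(\log N)$:

- the string $\beta$;
- a *time register*;
- a *position register*, which holds a token or a bin;
- scratch space, which is never in use across a recursive call.

The scratch space suffices for arithmetic, for an expander step, and for moving to the first, next or previous token of a bin or group. Every procedure below restores both registers before returning.

**Leaving a token and returning to it.** Suppose that the register holds $x\in C'=C_{t,j+1}$, and that membership in $C'$ can be tested recursively. Scan backwards through the bin of $x$, counting members of $C'$.

If the count reaches $K^{5L}$, then the bin is crowded. Scanning forwards over the same number of members brings us back to $x$.

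Otherwise we reach the beginning of the bin and know the rank of $x$ among its members in $C'$. A forward scan with a capped counter then tells us whether the bin is crowded. From now on, $x$ can be recovered from the bin and this rank.

The same method works for groups. It stores only $O(L)$ bits, however many non-members are passed.

**The procedures.** There are three.

- $\mathsf{Open}$ computes $P_t(b)$. For $j=0,\dots,J$, it scans $b$, calls $\mathsf{Estimate}(j)$ on every token, and keeps the relevant count, capped at $K^{2^j}+1$. During iteration $j$, its frame has $O(2^j)$ bits.

- $\mathsf{Trace}(j,s)$ runs the element step of a token $x\in C'$ up to time $s$. It obtains the starting value from $\mathsf{Estimate}(j+1)$. To obtain a reading from a bin that is not crowded, it saves the rank of $x$ and moves to the bin. It then enumerates all walks, which have length $O(L)$. For each walk, it moves to the endpoint, lowers the time register, calls $\mathsf{Open}$, and undoes both changes. Finally it returns to $x$.

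- $\mathsf{Estimate}(j)$ decides membership in $C_{t,j}$ and returns the estimates. For $j=J$, it makes no recursive call. Otherwise it calls $\mathsf{Estimate}(j+1)$, applies the filter, and obtains $\hat p$ from $\mathsf{Trace}$. For each $s\in I$, it computes $\hat f_s(x)$ and updates $\hat w$. If the group is not crowded, this is done by saving the rank of $x$, calling $\mathsf{Trace}(j,s)$ on each member of $C'$ in the group, and returning to $x$.

Times are stored in frames as differences $t-s<2L$. Counters, ranks, ports, partial sums and estimates all take $O(L)$ bits. Thus every frame at layer $j$ has $O(2^j)$ bits.

**The stack.** Cut the stack into segments, each beginning with a frame of $\mathsf{Open}$. Within a segment, the layers are nondecreasing and each layer has $O(1)$ frames. So a segment whose last layer is $j$ takes $O(2^j)$ bits.

Suppose that such a segment has time $t$, and is followed by a segment with time $s$. Then $s\in I$, so $t-s\ge2^j$. The segment therefore takes $O(t-s)$ bits, and these bounds telescope to $O(T)$. The last segment takes $O(2^J)=O(T)$ bits.

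All loops are finite, and nested calls to $\mathsf{Open}$ have strictly decreasing times. Hence the computation terminates, using $O(T+\log N)=O(\log N)$ space. ∎

## 5 From Fractional to Integral Solutions

The remaining steps adapt standard ones: guessing the most valuable sets [KMN99, KST09] and rounding the coverage relaxation (see [AS04]).

### 5.1 Proof of Theorem 1.1

We may assume that $\varepsilon$ is a sufficiently small power of two, and aim for ratio $1-1/e-O(\varepsilon)$. All guesses below range over polynomially many values. The algorithm outputs the best feasible collection that it finds.

**Removing weights.** Delete the sets of cost greater than $B$, and then the elements that lie in no set. Let $v_{\max}\le\mathrm{OPT}$ be the largest remaining weight, which we may assume is positive. Replace an element of weight $v$ by $\lfloor nv/(\varepsilon v_{\max})\rfloor$ copies of unit weight. After rescaling, this lowers the value of any collection by at most $\varepsilon\,\mathrm{OPT}$.

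**Removing expensive sets.** Order an optimal collection greedily by marginal coverage. Guess its first $\varepsilon^{-4}$ sets, or all of them if there are fewer. Each later set adds at most $\varepsilon^4\mathrm{OPT}$ elements to the guessed ones.

Take the guessed sets, delete their elements, and let $B'$ be the remaining budget. Delete all sets of cost greater than $\varepsilon^3B'$. This removes at most $\varepsilon^{-3}$ of the remaining optimal sets, and so loses at most $\varepsilon\,\mathrm{OPT}$. If $B'=0$, we take all the sets that are left.

It therefore suffices to treat instances with unit weights, $\mathrm{OPT}\ge1$, $B>0$, and $c(S)\le\varepsilon^3B$ for every $S$.

**Scaling.** Let $m=|\mathcal S|$ and $\delta=\varepsilon$. Replace each element by $m$ copies, and guess $V=m\cdot\mathrm{OPT}$. Use the costs and budget
$$\hat c(S)=1+\Big\lfloor\frac{c(S)V}{\delta B}\Big\rfloor,\qquad\hat B=V/\delta+V .$$
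An optimal collection has new cost at most $V/\delta+m\le\hat B$. So the new instance is scaled with target $V$, for a size parameter polynomial in $N$.

Theorem 4.1 gives a vector $\xi$ with $\hat c(\xi)\le\hat B$, and hence $c(\xi)\le(1+\varepsilon)B$. Let $\zeta(S)=\min\{1,(1-2\varepsilon)\xi(S)\}$. In the instance before scaling,
$$c(\zeta)\le(1-\varepsilon)B,\qquad\mathrm{cov}(\zeta)\ge(1-O(\varepsilon))\mathrm{OPT}.$$

**Rounding.** Fix an even constant $r\ge2$ with $2^{r+1}/(r+1)!\le\varepsilon$. Using Proposition 2.1, select the sets $r$-wise independently, each with probability $\zeta(S)$. The sample space has polynomial size.

Fix an element $u$, and let $z=\min\{1,\sum_{S\ni u}\zeta(S)\}$. Choose a subfamily of its sets with total probability $y\in[z,2z]$. The first $r$ terms of inclusion–exclusion for this subfamily are the same as under full independence. By the Bonferroni inequalities,
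$$\Pr[u\text{ is covered}]\ge1-e^{-y}-\frac{y^{r+1}}{(r+1)!}\ge(1-1/e-\varepsilon)z .$$
So the expected coverage is at least $(1-1/e-O(\varepsilon))\mathrm{OPT}$.

It remains to discount the outcomes that exceed the budget. Let $X$ be the selected cost divided by $B$. Then $\mathbf E[X]\le1-\varepsilon$ and $\mathrm{Var}[X]\le\varepsilon^3$. Hence $\Pr[X>1]\le\varepsilon$, and
$$\mathbf E[X\cdot\mathbf 1_{X>1}]\le\Pr[X>1]+\mathbf E\big|X-\mathbf E[X]\big|\le2\varepsilon .$$
A selection with $X>1$ can be split into at most $3X$ feasible collections, so it covers at most $3X\cdot\mathrm{OPT}$ elements. Infeasible outcomes thus contribute at most $6\varepsilon\,\mathrm{OPT}$ to the expected coverage. Some feasible outcome covers $(1-1/e-O(\varepsilon))\mathrm{OPT}$ elements, and we find it by enumeration.

The algorithm is a composition of a constant number of logspace maps. ∎

### 5.2 Proof of Theorem 1.2

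Let $c^*$ be the optimal cost, and let $c_0=\max_u\min_{S\ni u}c(S)$. Then $c_0\le c^*\le nc_0$. So one of the $O(n/\varepsilon)$ budgets $B=\lfloor i\varepsilon c_0\rfloor$ satisfies $c^*\le B\le(1+\varepsilon)c^*$.

With this budget, apply Theorem 1.1 repeatedly to the uncovered elements. Each application leaves at most a $1/e+\varepsilon$ fraction of them. After $r\le(1+O(\varepsilon))\ln n+1$ applications, none remain, and the total cost is at most $rB$.

Each intermediate result is a subcollection of $\mathcal S$, so the composition takes $O(r\log N)$ space. We run $r$ applications for each budget and output the cheapest cover found. Rescaling $\varepsilon$ completes the proof. ∎

## 6 Conclusion & Open Problems

We showed that deterministic logarithmic space achieves the approximation threshold of maximum coverage, up to any fixed $\varepsilon>0$. The constant in the space bound, and thus the exponent of the running time, depends on $\varepsilon$. We have not tried to optimize it. Two questions seem especially natural.

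**Open Problem 1.** Can coverage be approximated within $1-1/e-\varepsilon$ in logarithmic space under a partition matroid constraint?

**Open Problem 2.** Can set cover be approximated within $O(\log n)$ by one algorithm that uses both polynomial time and polylogarithmic space?

## A Proof of Proposition 2.2

Let $s=\lceil\sqrt D\rceil$, so that $D\le s^2\le2D$. The Margulis–Gabber–Galil graph is an 8-regular multigraph on $\mathbb Z_s^2$, defined by fixed affine maps. Its second adjacency eigenvalue is at most $5\sqrt2$ ([GG81]; see [HLW06, Section 8]).

Number its vertices, and identify those whose numbers agree modulo $D$. The resulting graph has $D$ vertices and maximum degree at most 16.

Pull a function on the new graph back to the original graph. This preserves the sum of squared differences along edges. It does not decrease the squared distance to the constant functions. Hence every nontrivial eigenvalue of the new Laplacian $\mathcal L$ is at least $8-5\sqrt2>0.9$. By the degree bound, every eigenvalue is at most 32.

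Add loops to make the graph 32-regular. Its normalized adjacency matrix is the identity minus $\mathcal L/32$, so its nontrivial eigenvalues lie in $[0,0.98]$. Ports can be numbered, and looked up in $O(\log D)$ space, by enumerating the edges in a fixed order. ∎
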